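\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Zp{\mathbb{Z}_{p}}
\def\Qp{\mathbb{Q}_{p}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\Card{\operatorname{Card}}

\begin{document}

\title{A short proof of Fuglede's conjecture in $\Qp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Fan, Liao and Shi showed that the spectral sets of $\Qp$ are exactly its
translational tiles, and that they are compact open up to a null set. We give
a short elementary proof, in which one counting argument yields both
implications. It uses neither distributions nor the previously known case of
compact open sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a Borel subset of a locally compact abelian group $G$, whose
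Haar measure $\m(\Omega)$ is positive and finite. One calls $\Omega$ a
\emph{spectral set} when some set $\Lambda$ of continuous characters of $G$, a
\emph{spectrum}, is an orthogonal basis of $L^2(\Omega)$. One calls it a
\emph{tile} when, for some $T\subset G$, a \emph{tiling complement}, almost
every point of $G$ lies in $\Omega+t$ for exactly one $t\in T$. Fuglede
\cite{F} conjectured that the two notions agree in $\mathbb{R}^d$, and the
question makes sense in any $G$.

Fix a prime $p$. The purpose of this paper is to give a simple proof of the
following theorem of Fan, Fan, Liao and Shi on the field $\Qp$ of $p$-adic
numbers.

\begin{thm}[\cite{FFLS}]\label{mainthm}
A Borel set $\Omega\subset\Qp$ with $0<\m(\Omega)<\infty$ is a spectral set if
and only if it is a tile. When these properties hold, $\Omega$ is almost
compact open.
\end{thm}

Here \emph{almost compact open} means that $\Omega$ differs from a compact
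open set by a set of measure zero.

In $\mathbb{R}^d$ the conjecture was disproved by Tao \cite{T} for $d\ge5$.
Both implications fail for $d\ge3$ \cite{KM,KM2,FMM}, and a recent preprint
\cite{Z} gives counterexamples for $d=2$. In $\Qp$, Theorem \ref{mainthm} was
preceded by the case of compact open sets \cite{FFS} and by a proof that
bounded tiles are almost compact open \cite{FF}.

For a countable set $E\subset\Qp$ and a Borel function $f\ge0$, write
$$
\mu_E*f(x)=\sum_{\lambda\in E}f(x-\lambda).
$$
Tiling complements and spectra both solve an equation
\begin{equation}\label{EQ}
\mu_E*f=1\quad\text{a.e.},
\end{equation}
with $f=1_\Omega$ and $f=|\widehat{1_\Omega}|^2/\m(\Omega)^2$ respectively.
The proof in \cite{FFLS} takes the Fourier transform of \eqref{EQ} in the
sense of Bruhat--Schwartz distributions, and divides by $\widehat f$ with the
help of a Colombeau algebra. It goes on to show that $E$ is equidistributed
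among large balls and to compute its density. The two implications are then
treated separately. One is reduced to the main theorem of \cite{FFS}, and the
other passes through the boundedness of spectral sets, proved with the
Lebesgue density theorem. The later papers \cite{Shi,SF,Kad} also work with
distributions, and we know of no earlier proof of the full theorem that avoids
them.

Our proof needs none of these steps. Assume $0\in E$, and let $I$ be the set
of valuations of the points $\xi\ne0$ where $\widehat f(\xi)\neq0$. A direct
estimate, together with the irreducibility of cyclotomic polynomials, shows
that for $k\in I$ the number of points of $E$ in the ball $B(0,p^k)$ is
multiplied by $p$ when $k$ increases by one. Since \eqref{EQ} bounds these
numbers from above, $I$ is small. So the set $F$ of finite $p$-adic expansions
that use only positions outside $I$ is large, while $\widehat f$ vanishes at
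its non-zero differences. These two properties make $F$ a spectrum if $E$ was
a tiling complement, and a tiling complement if $E$ was a spectrum.

Several ideas are borrowed. The use of \eqref{EQ} and of vanishing sums of
roots of unity, the compactness of the support of $\widehat f$, and the
construction of a tiling complement by counting digits all come from
\cite{FFLS}. Digit sets serve as spectra and tiling complements in \cite{FFS},
and for the integers they go back to Coven and Meyerowitz \cite{CM} and
{\L}aba \cite{L}. Reading orthogonality as packing and completeness as tiling
follows Jorgensen and Pedersen \cite{JP} and Kolountzakis \cite{K}.
Proposition \ref{vanish} below is a concrete form of
\cite[Proposition 3.2]{FFLS}. Its Euclidean counterpart is derived from
Wiener's theorems \cite{K,KL}, and our estimate is the perturbation argument
familiar from Wiener's lemma, which takes only a few lines when balls are
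cosets of subgroups. What we add is this direct estimate, the observation that
a one-sided count along a single chain of balls is enough, and the resulting
common proof of the two implications.

Section 2 fixes the notation and proves two standard lemmas. Section 3
constructs the set $F$ from a solution of \eqref{EQ}, and Section 4 deduces
Theorem \ref{mainthm}. Section 5 contains remarks which are not needed for the
proof.

\section{Preliminaries}

\subsection{The field $\Qp$ and the Fourier transform}
Each $x\in\Qp$ has a unique expansion $x=\sum_k a_kp^k$ with digits
$a_k\in\{0,\dots,p-1\}$ which vanish for all sufficiently negative $k$. For
$x\ne0$, the valuation $v_p(x)$ is the position of the first non-zero digit,
and $|x|_p=p^{-v_p(x)}$. For $x\ne y$, the first position where the digits of
$x$ and $y$ differ is $v_p(x-y)$.

\medskip
\noindent{\bf Notation}:
\begin{itemize}
\item $B(x,p^n):=x+p^{-n}\Zp$ is the ball of radius $p^n$ around $x$. The Haar
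measure is normalized so that this ball has measure $p^n$.
\item $\chi(x):=\exp\big(2\pi i\sum_{k<0}a_kp^k\big)$. This character has
kernel $\Zp$, and its values are roots of unity of $p$-power order.
\item $\chi_\xi(x):=\chi(\xi x)$ for $\xi\in\Qp$. These are all the continuous
characters of $\Qp$, so we regard spectra as subsets of $\Qp$.
\item $\widehat f(\xi):=\int f(x)\overline{\chi(\xi x)}\,dx$ for
$f\in L^1(\Qp)$.
\item $\Delta(E):=\{\lambda-\lambda':\lambda,\lambda'\in E,\
\lambda\ne\lambda'\}$.
\end{itemize}
\medskip

From Fourier analysis (see \cite{Tai}) we use Plancherel's identity
$\int\widehat g\,\overline{\widehat h}=\int g\overline h$ for
$g,h\in L^1\cap L^2$, and the inversion formula
$g(x)=\int\widehat g(\xi)\chi(\xi x)\,d\xi$ a.e.\ for $g,\widehat g\in L^1$.
We also use that $\chi_\xi$ has integral zero over every ball of radius $p^n$
when $p^n|\xi|_p>1$, since it is then non-trivial on the compact group
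$B(0,p^n)$.

\subsection{Packing and orthogonality}
Let $\Omega\subset\Qp$ be a Borel set with $0<\m(\Omega)<\infty$. Its spectra
and tiling complements are countable, because they index orthogonal families
$(\chi_\lambda)$ and $(1_{\Omega+t})$ of non-zero vectors in separable Hilbert
spaces. Put
$$
\varphi:=1_\Omega,\qquad \psi:=|\widehat{1_\Omega}|^2/\m(\Omega)^2.
$$
Thus $E$ is a tiling complement exactly when $\mu_E*\varphi=1$ a.e.

\begin{lem}\label{dict}
We have $\int\varphi\cdot\int\psi=1$, and the following hold for every
countable set $E\subset\Qp$.
\begin{enumerate}
\item If $\widehat\psi=0$ on $\Delta(E)$, then $\mu_E*\varphi\le1$ a.e.
\item If $\widehat\varphi=0$ on $\Delta(E)$, then $\mu_E*\psi\le1$.
\item $E$ is a spectrum of $\Omega$ if and only if $\widehat\varphi=0$ on
$\Delta(E)$ and $\mu_E*\psi=1$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Plancherel's identity gives
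$\widehat\psi(x)=\m(\Omega\cap(\Omega+x))/\m(\Omega)^2$. This proves (1) and,
for $x=0$, that $\int\psi=1/\m(\Omega)$.

In $L^2(\Omega,dx/\m(\Omega))$ we have
$\langle\chi_\lambda,\chi_\xi\rangle=\widehat\varphi(\xi-\lambda)/\m(\Omega)$.
So $(\chi_\lambda)_{\lambda\in E}$ is orthonormal if and only if
$\widehat\varphi=0$ on $\Delta(E)$. In that case Bessel's inequality reads
$\mu_E*\psi(\xi)\le1$, with equality if and only if $\chi_\xi$ lies in the
closed span $V$ of this family. This gives (2) and the ``only if'' part of
(3). Conversely, if $\chi_\xi\in V$ for a.e.\ $\xi$, then any $h\perp V$,
extended by zero outside $\Omega$, has $\widehat h=0$ a.e. Hence $h=0$.
\end{proof}

\subsection{Vanishing sums of $p^n$-th roots of unity}
The arithmetic input is a classical fact (cf.\ \cite{S}), which we state in
terms of balls.

\begin{lem}\label{roots}
Let $C\subset\Qp$ be finite, and let $\xi\ne0$ have valuation $k$. If
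$\sum_{c\in C}\chi(\xi c)=0$, then
$$
\Card\big(C\cap B(0,p^{k+1})\big)=p\,\Card\big(C\cap B(0,p^k)\big).
$$
\end{lem}

\begin{proof}
Choose a power $q$ of $p$ such that every $\chi(\xi c)$ is a power of
$\omega=e^{2\pi i/(pq)}$. For $0\le j<pq$, let $b_j$ be the number of $c\in C$
with $\chi(\xi c)=\omega^j$. The minimal polynomial of $\omega$ over
$\mathbb{Q}$ is $1+X^q+\dots+X^{(p-1)q}$, so
$$
\sum_jb_jX^j=(1+X^q+\dots+X^{(p-1)q})\,Q(X),\qquad \deg Q<q.
$$
Hence $b_0=b_q=\dots=b_{(p-1)q}$. Now $b_0$ counts the $c$ with
$\chi(\xi c)=1$, that is, with $|c|_p\le p^k$. The sum
$b_0+b_q+\dots+b_{(p-1)q}$ counts those with $\chi(\xi c)^p=1$, that is, with
$|c|_p\le p^{k+1}$.
\end{proof}

\section{The equation $\mu_E*f=1$}

This section is devoted to the following statement.

\begin{thm}\label{key}
Let $0\le f\in L^1(\Qp)$, and let $E\subset\Qp$ be a countable set with
$\mu_E*f=1$ a.e. Then there are an integer $r$ and a countable set
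$F\subset\Qp$ such that
\begin{enumerate}
\item $\widehat f=0$ outside $B(0,p^r)$;
\item $\widehat f=0$ on $\Delta(F)$;
\item every ball of radius $p^r$ contains at least $p^r\int f$ points of $F$.
\end{enumerate}
\end{thm}

After translating $E$, we may assume that $0\in E$. We prove (1) in
\S\ref{support}, and (2) and (3) in \S\ref{digits}.

\subsection{Integration over a ball}
For any Borel function $g\ge0$ and any countable set $A$, integrating term by
term gives
\begin{equation}\label{average}
\int_{B(x,p^n)}\mu_A*g=\int g(y)\,\Card\big(A\cap B(x-y,p^n)\big)\,dy.
\end{equation}
Apply this to $f$ and $E$. Since $B(x-y,p^n)=B(x,p^n)$ for $|y|_p\le p^n$, we
get
\begin{equation}\label{upper}
\Card\big(E\cap B(x,p^n)\big)\int_{B(0,p^n)}f\ \le\ p^n .
\end{equation}
The integral is positive for large $n$. So the number of points of $E$ in a
ball of any given radius is finite, and is bounded independently of the
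center.

\begin{prop}\label{vanish}
If $\xi\ne0$ and $\widehat f(\xi)\ne0$, then for all large $n$
$$
\sum_{\lambda\in E\cap B(0,p^n)}\chi(\xi\lambda)=0.
$$
\end{prop}

\begin{proof}
Put $\varepsilon_n:=\int_{|y|_p>p^n}f(y)\,dy$, and take $n$ so large that
$p^n|\xi|_p>1$ and $2\varepsilon_n<|\widehat f(\xi)|$. Let
$$
S(x):=\sum_{\lambda\in E\cap B(x,p^n)}\overline{\chi(\xi\lambda)},
\qquad M:=\sup_{x\in\Qp}|S(x)|<\infty.
$$
Multiply the equation $1=\sum_\lambda f(z-\lambda)$ by
$\overline{\chi(\xi z)}$ and integrate over $z\in B(x,p^n)$. By dominated
convergence we may integrate term by term, and the substitution $z=y+\lambda$
gives
$$
0=\int f(y)\overline{\chi(\xi y)}\,S(x-y)\,dy .
$$
Therefore
$$
\widehat f(\xi)S(x)
=\int f(y)\overline{\chi(\xi y)}\,\big(S(x)-S(x-y)\big)\,dy .
$$
The last integrand vanishes for $|y|_p\le p^n$. Hence
$|\widehat f(\xi)|M\le2\varepsilon_nM$, which forces $M=0$. In particular
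$S(0)=0$.
\end{proof}

\subsection{The support of $\widehat f$}\label{support}
Define
$$
I:=\{v_p(\xi):\xi\ne0,\ \widehat f(\xi)\ne0\},\qquad
\kappa(n):=\Card\{k\in I:k<n\}.
$$
The numbers $N_k:=\Card(E\cap B(0,p^k))$, $k\in\Z$, form a non-decreasing
sequence of positive integers. Proposition \ref{vanish} and Lemma
\ref{roots}, applied to $C=E\cap B(0,p^n)$ with $n>k$ large, give
\begin{equation}\label{growth}
N_{k+1}=pN_k\qquad\text{for all }k\in I.
\end{equation}
It follows that
\begin{equation}\label{lower}
p^{\kappa(n)}\le N_n\qquad\text{for all }n\in\Z.
\end{equation}
In particular $\kappa(0)$ is finite, so $I\subset[-r,\infty)$ for some integer
$r\ge0$. This is assertion (1).

\subsection{Construction of $F$}\label{digits}
Let $F$ be the set of all finite sums
$$
\sum_{k\in\Z\setminus I}a_kp^k,\qquad a_k\in\{0,\dots,p-1\}.
$$
Two distinct elements of $F$ first differ at a position outside $I$. So the
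valuation of their difference is not in $I$, which proves (2).

Let $x\in\Qp$ and $n\ge0$. We obtain points of $F\cap B(x,p^r)$ by copying the
digits of $x$ at the positions $k<-r$, none of which is in $I$, choosing any
digits at the $n+r-\kappa(n)$ positions in $[-r,n)\setminus I$, and setting
all other digits to zero. By \eqref{lower} and \eqref{upper},
\begin{equation}\label{chain}
\Card\big(F\cap B(x,p^r)\big)\ \ge\ p^{n+r-\kappa(n)}\ \ge\
\frac{p^{n+r}}{N_n}\ \ge\ p^r\int_{B(0,p^n)}f .
\end{equation}
Letting $n\to\infty$ gives (3), and Theorem \ref{key} is proved. \qed

\section{Tiles and spectral sets coincide}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\Omega$ is a tile, let $E$ be a tiling complement and put
$(f,g)=(\varphi,\psi)$. If $\Omega$ is a spectral set, let $E$ be a spectrum
and put $(f,g)=(\psi,\varphi)$. In either case $\mu_E*f=1$ a.e., so Theorem
\ref{key} provides $r$ and $F$.

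Since $\widehat f=0$ on $\Delta(F)$, Lemma \ref{dict} gives $\mu_F*g\le1$ a.e.
On the other hand, by \eqref{average} and Theorem \ref{key}\,(3), every ball
$B$ of radius $p^r$ satisfies
$$
\int_B\mu_F*g\ \ge\ p^r\int f\cdot\int g\ =\ \m(B).
$$
Hence $\mu_F*g=1$ a.e. In the first case $F$ is a spectrum of $\Omega$, by
Lemma \ref{dict}\,(3). In the second case $F$ is a tiling complement of
$\Omega$. This proves the equivalence.

Finally, let $\Omega$ be a tile. Theorem \ref{key}\,(1) for $f=1_\Omega$ and
the inversion formula give
$$
1_\Omega(x)=\int_{B(0,p^r)}\widehat{1_\Omega}(\xi)\chi(\xi x)\,d\xi
\quad\text{a.e.}
$$
The right-hand side is constant on each ball of radius $p^{-r}$. So, up to a
null set, $\Omega$ is a union of such balls, and there are finitely many of
them because $\m(\Omega)<\infty$.
\end{proof}

\section{Some remarks}

\subsection{Homogeneity}
The tree structure of spectral sets, spectra and tiling complements found in
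\cite{FFS} can be read off from the case of equality in \eqref{chain}. Keep
the notation of Sections 3 and 4. As $\widehat f$ is continuous and
$\widehat f(0)>0$, the set $I$ contains all large integers. So for large $n$
the first inequality in \eqref{chain} is an equality, and the two middle terms
do not depend on $n$. In particular the left-hand side does not depend on $x$,
and \eqref{average} applied to $\mu_F*g=1$ shows that it equals $p^r\int f$.
This is also the limit of the right-hand side. Thus
\begin{equation}\label{equal}
N_n=p^{\kappa(n)}=\frac{p^n}{\int f}\qquad\text{for large }n.
\end{equation}
Together with \eqref{growth}, this forces $N_k=p^{\kappa(k)}$ for every $k$.
Since any point of $E$ could have been moved to the origin,
$$
\Card\big(E\cap B(\lambda,p^k)\big)=p^{\kappa(k)}
\qquad(\lambda\in E,\ k\in\Z).
$$
This is the $p$-homogeneity of spectra and tiling complements.

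For $\Omega$ itself, take its compact open representative and $f=\psi$. Then
$I=v_p(\Delta(\Omega))$, so a ball of radius $p^{-k}$ with $k\notin I$ meets
$\Omega$ in at most one of its $p$ maximal sub-balls. By \eqref{equal},
$\Omega$ consists of $p^{\kappa(n)}$ balls of radius $p^{-n}$ for large $n$.
This number is reached only if, for each $k\in I$, every ball of radius
$p^{-k}$ that meets $\Omega$ does so in all of its $p$ maximal sub-balls.
Hence $\Omega$ is $p$-homogeneous.

\subsection{Higher dimensions}
The proof of Proposition \ref{vanish} works equally well in $\Qp^d$. The
dimension matters from Lemma \ref{roots} on, where we use that the kernel of a
non-trivial character of $\Qp$ is a ball. This is false for $d\ge2$. Indeed,
there are tiles of $\Qp^2$ which are not almost compact open, and spectral
sets in $\mathbb{Q}_2^3$ which are not tiles \cite[Section 6]{FFLS}.

\end{document}
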